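\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tpi}{\tilde{\pi}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of $Spin(7)$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce's second family of compact $Spin(7)$-manifolds arises by resolving the
quotient of a Calabi--Yau four-orbifold with ALE spaces. Tanaka proved that
unobstructed Hermitian--Einstein connections on these pieces can be glued to a
$Spin(7)$-instanton on the resolution.

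We give a short proof of this theorem, valid for any compact structure group.
The linearized equation is solved on the orbifold first and on the ALE spaces
second, so that the ALE spaces only have to deal with data supported in a fixed
compact set. The argument needs no weighted Fredholm theory, no index theory, no
gauge fixing on the glued manifold and no logarithmic cut-off. It uses only the
$C^0$ estimate for Joyce's torsion-free structure.
\end{abstract}

\section{Introduction}

The subject of this article is Tanaka's gluing theorem for $Spin(7)$-instantons
\cite[Theorem 6.1]{Ta}. We prove it again, under the same hypotheses, by a much
shorter argument.

The group $Spin(7)$ appears in Berger's list of holonomy groups \cite{Be}. Local
and complete metrics with this holonomy are due to Bryant \cite{Br} and
Bryant--Salamon \cite{BS}. Compact examples are due to Joyce, who obtained them
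by resolving
\begin{enumerate}
\item[(I)] quotients of the torus $T^8$ \cite{J1};
\item[(II)] quotients of Calabi--Yau four-orbifolds by anti-holomorphic
involutions \cite{J2}, \cite[Chapter 15]{J3}.
\end{enumerate}

The $Spin(7)$-instanton equation is an eight-dimensional counterpart of
anti-self-duality. It comes from physics \cite{CDFN}, and was taken up by Reyes
Carri\'on \cite{RC} and Donaldson--Thomas \cite{DT}. On manifolds of type (I),
solutions were constructed by Lewis \cite{Le} (see also Walpuski \cite{W2}) and
by Galdeano--Platt--Tanaka--Wang \cite{GPTW}. The last of these papers, like
Walpuski's $G_2$ construction \cite{W1}, treats non-isolated singularities. It
uses weighted H\"older spaces and a sharpened form of Joyce's estimates.

Type (II) is the case of Tanaka's theorem, and we know of no proof other than
the one in \cite{Ta}. That proof inverts the gauge-fixed linearized operator on
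the glued manifold, up to finite-dimensional spaces. It uses Lockhart--McOwen
theory \cite{LM}, substitute kernels and cokernels, uniform estimates for both
the operator and its adjoint, a gluing formula for the index, and $L^2$ and
gradient estimates for the torsion-free structure. The solution is found in the
borderline space $L^4_1$, and a separate argument lifts it out of that space.

We use none of these steps. Let $t$ be the size of the ALE pieces, and let $p$
be slightly larger than $4$. Given a two-form $f\in L^p$, we solve the
linearized equation on the orbifold and cut the solution off at radius $Rt$,
where $R$ is large and fixed. We do not try to make the error of this cut-off
small. It is bounded by a multiple of $\|f\|_{L^p}$, and it is supported in a
compact part of the ALE spaces which does not depend on $t$. We remove it by
solving on the ALE spaces, and cut off again further out. Because $p>4$, the
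error of the second cut-off is small by H\"older's inequality. What remains is
at most $\frac14\|f\|_{L^p}$, and a single iteration then solves the non-linear
equation (Theorem \ref{main}).

Several of the devices here are old. The general scheme goes back to Taubes
\cite{Tau}. Working without gauge fixing, and measuring one-forms in $L^q$ and
two-forms in $L^p$ so that the two norms scale alike, is taken from
Donaldson--Kronheimer \cite[Section 7.2]{DK}. Solving on the pieces in turn is
Schwarz's alternating method, used for instantons by Donaldson
\cite[Section IV]{Do} (see also \cite{Ts}). The iteration is that of Graves
\cite{Gr}, and the approximate solution is Tanaka's with a different cut-off.
A direct transcription of \cite{DK} would still call for logarithmic cut-offs
and for an $L^p$ right inverse on the whole ALE space, whereas the hypothesis
provides one only in $L^4$. Our contribution is to avoid both by the order of
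the two steps (Lemma \ref{lem:X} and Proposition \ref{prop:linear}).

Sections 2 and 3 recall Joyce's manifolds and the instanton equation. Section 4
lists the hypotheses and estimates the approximate solution. The linear problem
is solved in Section 5 and the non-linear one in Section 6. Section 7 comments
on an example. Apart from Joyce's construction of the manifold, we rely on the
open mapping theorem, on standard Sobolev and elliptic theory on compact sets,
and on the regularity of Yang--Mills connections (Theorem \ref{th:reg}). No
result proved in \cite{Ta} enters the proof.

\paragraph{Notations.}
The letter $C$ stands for constants which may change from line to line, and
which do not depend on the parameters $t,R,S,\varepsilon$ used below. We write
$\|\cdot\|_s$ for the $L^s$ norm. Throughout we fix $p\in(4,\frac{24}{5})$, for
instance $p=\frac92$, and define $q$ and $\mu$ by
\[
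 \frac1p=\frac18+\frac1q,\qquad \mu=2-\frac8p=1-\frac8q .
\]
Thus $q>8$ and $0<\mu<\frac13$. In dimension eight we have $L^p_1\subset L^q$
on compact sets, and $\|a\wedge b\|_p\le C\|a\|_8\|b\|_q$. When a metric $g$ is
replaced by $t^2g$, the $L^q$ norm of a one-form and the $L^p$ norm of a
two-form are both multiplied by $t^{-\mu}$.

\section{Joyce's $\mathbf{Spin(7)}$-manifolds of the second type}

The material of this section is from \cite{J2} and \cite[Chapter 15]{J3}.

\subsection{$\mathbf{Spin(7)}$-manifolds}

Let $\Omega_0$ be the Cayley four-form on $\R^8$, whose stabilizer is
$Spin(7)$. A \emph{$Spin(7)$-structure} on an eight-manifold is a four-form
$\Omega$ which is equivalent to $\Omega_0$ at every point. It determines a
metric and an orientation, and it is \emph{torsion-free} if $d\Omega=0$. It also
determines an orthogonal splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$,
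in which the projection to $\Lambda^2_7$ is
\[
 \pi_\Omega\,\alpha=\tfrac14\big(\alpha+*(\Omega\wedge\alpha)\big).
\]
This projection is unchanged when $\Omega$ is rescaled by a positive constant.
The metric and the projection are smooth, $GL(8,\R)$-equivariant, pointwise
functions of $\Omega$. So if $|\Omega'-\Omega|$ is less than a universal
constant, the two metrics agree within a factor of $2$, and
\begin{equation}\label{eq:proj}
 |\pi_{\Omega'}-\pi_\Omega|\le C|\Omega'-\Omega| .
\end{equation}

\subsection{The pieces}

\paragraph{(A) The orbifold.}
Let $Y$ be a compact Calabi--Yau four-orbifold with K\"ahler form $\omega$,
holomorphic volume form $\theta$, and singular points $x_1,\dots,x_k$ modelled
on $\C^4/\Z_4$. Let $\sigma$ be an anti-holomorphic involution which fixes
exactly these points and preserves $\frac12\omega^2+\operatorname{Re}\theta$.
This form descends to a torsion-free $Spin(7)$-structure $\Omega_Z$ on
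$Z=Y/\langle\sigma\rangle$, with metric $g_Z$ and projection $\pi_Z$. The
singularities of $Z$ are modelled on $\R^8/\Gamma$, where
$\Gamma\subset Spin(7)$ has order $8$ and acts freely on $\R^8\setminus0$.
Normal coordinates identify disjoint neighbourhoods of the $x_j$ with the ball
$\{r<\zeta\}\subset\R^8/\Gamma$, where $r$ is the radius. We put $r=\zeta$ on
the rest of $Z$.

\paragraph{(B) The ALE spaces.}
There are two resolutions $X_n=W_n/\langle\sigma\rangle$ $(n=1,2)$ of
$\R^8/\Gamma$. Here $W_n$ is a blow-up of $\C^4/\Z_4$ with Calabi's Ricci-flat
metric, and $\sigma$ now denotes a free anti-holomorphic involution of $W_n$.
Choose $n_j\in\{1,2\}$ for each $j$, and let $X$ be the disjoint union of
$X_{n_1},\dots,X_{n_k}$. It has a torsion-free $Spin(7)$-structure $\Omega_X$,
with metric $g_X$ and projection $\pi_X$. There is a smooth proper function
$\rho:X\to[1,\infty)$ such that, for some large $R_0$, each end of
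$\{\rho\ge R_0\}$ is identified with the exterior of a ball in $\R^8/\Gamma$,
with $\rho$ as the radius. In these coordinates
\begin{equation}\label{eq:models}
 |\Omega_Z-\Omega_0|\le Cr^2,\qquad |\Omega_X-\Omega_0|\le C\rho^{-8}.
\end{equation}

\subsection{The manifolds and their $\mathbf{Spin(7)}$-structures}

For small $t>0$, the compact manifold $M=M^t$ is the union of
$\{r>R_0t\}\subset Z$ and $\{\rho<\zeta/t\}\subset X$, glued by the dilation
$x\mapsto tx$. We extend $r$ to $M$ by setting $r=t\rho$ on the second piece.

\begin{theorem}[Joyce {\cite[Section 15.2 and Theorem 13.6.1]{J3}}]
For small $t$ there is a $Spin(7)$-structure $\Omega^t$ on $M$ which equals
$t^4\Omega_X$ for $r\le t^{4/5}$, equals $\Omega_Z$ for $r\ge2t^{4/5}$, and
satisfies $|\Omega^t-\Omega_0|\le Ct^{8/5}$ in between. There is a smooth
torsion-free $Spin(7)$-structure $\tilde\Omega^t$ on $M$ with
$|\tilde\Omega^t-\Omega^t|\le Ct^{1/3}$.
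\end{theorem}

We write $\tpi$ for the projection of $\tilde\Omega^t$, and take all norms on
$M$ in its metric. Combining the theorem with \eqref{eq:models} and
\eqref{eq:proj}, and enlarging $R_0$ if necessary, we get
\begin{alignat}{2}
 |\tpi-\pi_X|&\le Ct^{1/3}&\qquad&\text{on }\{r\le 2t^{3/4}\},\label{eq:piX}\\
 |\tpi-\pi_Z|&\le C\big(t^{1/3}+(t/r)^8\big)&&\text{on }\{r> R_0t\}.
 \label{eq:piZ}
\end{alignat}
For the same reason, the metric of $M$ is within a factor of $2$ of $t^2g_X$ on
the first region, and of $g_Z$ on the second. In particular the volume of $M$ is
bounded independently of $t$.

\section{$\mathbf{Spin(7)}$-instantons}

\subsection{The equation}

Let $E$ be a bundle with compact structure group $G$, and let $\g_E$ be its
adjoint bundle, equipped with an invariant inner product. From now on forms take
values in the adjoint bundle unless they are visibly scalar. A connection $A$ is
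a \emph{$Spin(7)$-instanton} if $\pi_\Omega F_A=0$, that is, if
$*F_A=-\Omega\wedge F_A$.

On a Calabi--Yau four-fold, primitive $(1,1)$-forms lie in $\Lambda^2_{21}$.
Hence a Hermitian--Einstein connection with Einstein constant zero is a
$Spin(7)$-instanton. The constant is automatically zero for a $\sigma$-invariant
connection, since $\sigma^*F_A=F_A$ and $\sigma^*\omega=-\omega$. So
$\sigma$-invariant Hermitian--Einstein connections on $Y$ and $W_{n_j}$ descend
to $Spin(7)$-instantons on $Z$ and $X_{n_j}$.

\subsection{Linearization}

We have $F_{A+a}=F_A+d_Aa+\frac12[a\wedge a]$, so the linearization of the
equation is $d^7_A=\pi_\Omega d_A$. The operator
\[
 L_A=(d_A^*,d_A^7):\Omega^1(\g_E)\to\Omega^0(\g_E)\oplus\Omega^2_7(\g_E)
\]
is elliptic \cite{RC}. In particular the symbol of $d_A^7$ is surjective, and
$d_A^7(d_A^7)^*$ is elliptic. On a compact manifold or orbifold, the kernel of
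the latter operator is isomorphic to
$H^2_A=\Omega^2_7(\g_E)/d^7_A\Omega^1(\g_E)$.

\section{The approximate solution and its error}

\subsection{Gluing data}\label{sec:data}

For each $j$, fix a flat $G$-bundle over $(\R^8\setminus0)/\Gamma$. We denote
these collectively by $(E_0,A_0)$, and write $\nabla$ for the derivative defined
by $A_0$ and the Euclidean metric. We assume that the following are given.
\begin{enumerate}
\item[(A)] A smooth $Spin(7)$-instanton $A_Z$ on an orbifold $G$-bundle $E_Z$
over $Z$, with $H^2_{A_Z}=0$. Over $\{0<r<\zeta\}$ the bundle is identified with
$E_0$, so that $A_Z-A_0=O(r)$ and $\nabla(A_Z-A_0)=O(1)$.
\item[(B)] A smooth $Spin(7)$-instanton $A_X$ on a $G$-bundle $E_X$ over $X$,
such that $L_{A_X}:L^4_{1,-1}\to L^4$ is surjective. Here $L^4_{1,-1}$ is the
Banach space of one-forms with finite norm
\[
 \|a\|_{L^4_{1,-1}}=\|a/\rho\|_4+\|\nabla_{A_X}a\|_4 .
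\]
Over $\{\rho\ge R_0\}$ the bundle is identified with $E_0$, so that
$A_X-A_0=O(\rho^{-7})$ and $\nabla(A_X-A_0)=O(\rho^{-8})$.
\end{enumerate}

In \cite[Section 4.1]{Ta} the group $G$ is unitary, and $A_Z,A_X$ are induced by
$\sigma$-invariant Hermitian--Einstein connections on $Y$ and the $W_{n_j}$. The
same decay rates and the vanishing of $H^2_{A_Z}$ are assumed there, together
with the surjectivity of $L_{A_X}:L^4_{1,\delta}\to L^4_{\delta-1}$ for weights
$\delta\in(-7,0)$. The surjectivity in (B) is the case $\delta=-1$. By Section
3.1, Tanaka's data therefore satisfy (A) and (B). We make no assumption of
irreducibility or rigidity.

\subsection{The glued connection}

Dilations lift to $E_0$ by parallel transport along rays. Using this lift, we
glue $E_Z$ and $E_X$ to a bundle $E$ over $M$. On the neck $\{R_0t<r<\zeta\}$
the connections $A_0,A_Z,A_X$ are all defined on $E$, and in the Euclidean
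metric they satisfy
\begin{equation}\label{eq:decay}
 |\nabla^\ell(A_Z-A_0)|\le Cr^{1-\ell},\qquad
 |\nabla^\ell(A_X-A_0)|\le Ct^6r^{-7-\ell}\qquad(\ell=0,1).
\end{equation}
Fix a smooth function $\eta:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. We define
\[
 A_t=(1-\chi)A_X+\chi A_Z,\qquad \chi=\eta(r/t^{3/4}).
\]

\subsection{Estimates}

\begin{proposition}\label{prop:error}
For small $t$, and for all $R\ge R_0$,
\begin{align}
 \|\tpi F_{A_t}\|_p&\le Ct^{1/3-\mu},\label{eq:error}\\
 \|A_t-A_Z\|_{L^8(r> Rt)}&\le C\big(R^{-6}+t^{3/2}\big).\label{eq:AtAZ}
\end{align}
\end{proposition}

\begin{proof}
On $\{r\le t^{3/4}\}$ we have $\tpi F_{A_t}=(\tpi-\pi_X)F_{A_X}$. Since
$F_{A_X}=O(\rho^{-8})$ lies in $L^p(X)$, scaling and \eqref{eq:piX} bound the
$L^p$ norm over this region by $Ct^{1/3}t^{-\mu}$. On $\{r\ge2t^{3/4}\}$ we have
$\tpi F_{A_t}=(\tpi-\pi_Z)F_{A_Z}$, which is $O(t^{1/3})$ by \eqref{eq:piZ}. On
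the remaining annuli $t^6\le r^8$, so \eqref{eq:decay} gives $|A_t-A_0|\le Cr$
and $|\nabla(A_t-A_0)|\le C$. Hence $|F_{A_t}|\le C$ there. The annuli have
volume $O(t^6)$, so they contribute $O(t^{6/p})$. This proves \eqref{eq:error}.

The form $A_t-A_Z=(1-\chi)(A_X-A_Z)$ vanishes for $r\ge2t^{3/4}$, and is bounded
by $C(t^6r^{-7}+r)$. Integrating its eighth power against $r^7dr$ gives
\eqref{eq:AtAZ}.
\end{proof}

\section{The linear problem}

In this section $f$ is an arbitrary two-form, not necessarily in $\Lambda^2_7$.
This spares us from identifying the bundles $\Lambda^2_7$ of different
$Spin(7)$-structures.

\subsection{The orbifold and the ALE spaces}

\begin{lemma}\label{lem:Z}
For every two-form $f\in L^p$ on $Z$ there is a one-form $a\in L^p_1$ with
\[
 \pi_Z(d_{A_Z}a-f)=0,\qquad
 \|a\|_{L^p_1}+\|a\|_q+\|d_{A_Z}a\|_p\le C\|f\|_p .
\]
\end{lemma}

\begin{proof}
Put $D=d^7_{A_Z}$. The operator $DD^*$ is elliptic and self-adjoint on the
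compact orbifold $Z$, and it has no kernel by (A). So it is an isomorphism
$L^p_2\to L^p$. Take $a=D^*(DD^*)^{-1}\pi_Zf$, and use $L^p_1\subset L^q$.
\end{proof}

On $X$ we need only compactly supported data, and the constant may depend on the
support.

\begin{lemma}\label{lem:X}
Given $R\ge R_0$ and $\varepsilon>0$, there are constants $S\ge R$ and $K$ with
the following property. For every two-form $f\in L^p$ on $X$ supported in
$\{\rho\le R\}$, there is a one-form $b\in L^p_1$ supported in $\{\rho\le2S\}$
with
\[
 \|\pi_X(d_{A_X}b-f)\|_p\le\varepsilon\|f\|_p,\qquad
 \|b\|_{L^p_1}+\|b\|_q+\|d_{A_X}b\|_p\le K\|f\|_p .
\]
\end{lemma}

\begin{proof}
We write $C_R$ for constants depending on $R$ but not on $S$. Since $p>4$ and
$\{\rho\le R\}$ is compact, $\|f\|_4\le C_R\|f\|_p$. By (B) and the open mapping
theorem, there is $a$ with
\[
 L_{A_X}a=(0,\pi_Xf),\qquad \|a\|_{L^4_{1,-1}}\le C_R\|f\|_p .
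\]
For $S\ge R$ put $\gamma=1-\eta(\rho/S)$ and $b=\gamma a$. Then $\gamma f=f$,
and so
\[
 \pi_X(d_{A_X}b-f)=\pi_X(d\gamma\wedge a).
\]
The form $d\gamma$ is supported in $N=\{S\le\rho\le2S\}$, and
$\|d\gamma\|_q\le CS^{8/q-1}=CS^{-\mu}$. The Sobolev inequality on the annulus
$\{1\le|x|\le2\}$, rescaled and applied to the function $|a|$, gives
\[
 \|a\|_{L^8(N)}\le C\big(S^{-1}\|a\|_{L^4(N)}+\|\nabla_{A_X}a\|_{L^4(N)}\big)
 \le C_R\|f\|_p .
\]
By H\"older's inequality, $\|d\gamma\wedge a\|_p\le C_RS^{-\mu}\|f\|_p$. As
$\mu>0$, we can fix $S$ so large that $C_RS^{-\mu}\le\varepsilon$.

Now that $S$ is fixed, interior regularity for the elliptic operator $L_{A_X}$
shows that $a$ is of class $L^p_1$ on $\{\rho\le2S\}$. Its norm there is bounded
by a constant times $\|f\|_p+\|a\|_{L^4(\rho\le3S)}$. Together with
$L^p_1\subset L^q$ on this compact set, this gives $K$.
\end{proof}

\subsection{The glued manifold}

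\begin{proposition}\label{prop:linear}
There is a constant $C_1$, independent of $t$, such that the following holds for
small $t$. For every two-form $f\in L^p$ on $M$ there is a one-form
$b\in L^p_1$ with
\[
 \|\tpi(d_{A_t}b-f)\|_p\le\tfrac14\|f\|_p,\qquad
 \|b\|_q\le C_1\|f\|_p,\qquad
 \|b\|_{L^p_1}\le C(t)\|f\|_p ,
\]
where $C(t)$ may depend on $t$ but not on $f$.
\end{proposition}

\begin{proof}
We may assume that $\|f\|_p=1$. We will choose $R>R_0$, then $\varepsilon$, and
finally the upper bound for $t$, all independently of $f$.

\emph{Step 1: the orbifold.} Put $\beta=\eta(r/Rt)$. Since $|d\beta|\le C/(Rt)$
on a set of volume $O((Rt)^8)$ and $d\beta=0$ elsewhere, we have
$\|d\beta\|_8\le C$. Let $f_0$ be the form on $Z$ which equals $f$ on $\{r>Rt\}$
and vanishes elsewhere. Let $a$ be the one-form which Lemma \ref{lem:Z} assigns
to $f_0$. Then $b_0=\beta a$ is a one-form on $M$ with $\|b_0\|_q\le C$, and
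\[
 d_{A_t}b_0-f=h-f_1,
\]
where
\[
 h=\beta\,(d_{A_Z}a-f_0)+\beta\,[(A_t-A_Z)\wedge a],\qquad
 f_1=(1-\beta)f-d\beta\wedge a .
\]
The first term of $h$ is annihilated by $\pi_Z$. So \eqref{eq:piZ},
\eqref{eq:AtAZ} and H\"older's inequality give
\begin{align*}
 \|\tpi h\|_p
 &\le C\big(t^{1/3}+R^{-8}\big)\|d_{A_Z}a-f_0\|_p
   +C\big(R^{-6}+t^{3/2}\big)\|a\|_q\\
 &\le C\big(R^{-6}+t^{1/3}\big).
\end{align*}
Fix $R$ so large that $\|\tpi h\|_p\le\frac18$ for all small $t$. The other term
$f_1$ is supported in $\{r\le2Rt\}=\{\rho\le2R\}$, and
\[
 \|f_1\|_p\le1+C\|d\beta\|_8\|a\|_q\le C .
\]

\emph{Step 2: the ALE spaces.} Regard $f_1$ as a form on $X$, and apply Lemma
\ref{lem:X} with $2R$ in place of $R$. This gives constants $S,K$, depending
only on $R$ and $\varepsilon$, and a one-form $b_1$ supported in $\{r\le2St\}$.
For small $t$ this set lies in $\{r\le t^{3/4}\}$, where $A_t=A_X$ and the
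metric of $M$ is comparable to $t^2g_X$. The $L^q$ norm of one-forms and the
$L^p$ norm of two-forms scale by the same factor, so on $M$ we have
\[
 \|\pi_X(d_{A_t}b_1-f_1)\|_p\le C\varepsilon,\qquad
 \|b_1\|_q+\|d_{A_t}b_1\|_p\le CK .
\]
By \eqref{eq:piX},
\[
 \|\tpi(d_{A_t}b_1-f_1)\|_p\le C\varepsilon+C(K+1)t^{1/3}.
\]
Fix $\varepsilon$ with $C\varepsilon\le\frac1{16}$. This fixes $S$ and $K$, and
the right-hand side is then at most $\frac18$ for small $t$.

Put $b=b_0+b_1$. Then $d_{A_t}b-f=h+(d_{A_t}b_1-f_1)$, which gives the first
estimate. The second holds with $C_1=C(1+K)$. The third follows from the $L^p_1$
bounds in the two lemmas, because for fixed $t$ any two $L^p_1$ norms on a
compact set are equivalent.
\end{proof}

\section{Construction of the instantons}

\begin{theorem}\label{main}
Let $(M^t,\tilde\Omega^t)$ be the torsion-free $Spin(7)$-manifold of Section 2.
Let $A_Z$ and $A_X$ satisfy {\rm(A)} and {\rm(B)} of Section \ref{sec:data}; in
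particular, they may be induced by Hermitian--Einstein connections on $Y$ and
the $W_{n_j}$ which satisfy the conditions of {\rm\cite[Section 4.1]{Ta}}. Then
for all sufficiently small $t$, the bundle $E$ over $M^t$ carries a smooth
$Spin(7)$-instanton.
\end{theorem}

We find a solution of class $L^p_1$ in Section 6.1, and make it smooth by a
gauge transformation in Section 6.2.

\subsection{The iteration}

Since $q>8$ and the volume of $M$ is bounded, there is a constant $C_2$,
independent of $t$, such that one-forms on $M$ satisfy
\begin{equation}\label{eq:quad}
 \|[a\wedge b]\|_p\le C_2\|a\|_q\|b\|_q .
\end{equation}

\begin{proposition}\label{prop:solution}
For small $t$ there is a one-form $a\in L^p_1$ with $\tpi F_{A_t+a}=0$ and
$\|a\|_q\le Ct^{1/3-\mu}$.
\end{proposition}

\begin{proof}
Put $\tau=\|\tpi F_{A_t}\|_p$. By \eqref{eq:error} and $\mu<\frac13$, we may
assume that $8C_1^2C_2\tau\le1$. Start with $a_0=0$. Given $a_n\in L^p_1$, put
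$e_n=\tpi F_{A_t+a_n}$, let $b_n$ be the form which Proposition
\ref{prop:linear} assigns to $f=-e_n$, and set $a_{n+1}=a_n+b_n$. Then
\[
 e_{n+1}=\tpi(d_{A_t}b_n+e_n)+\tpi\big[(a_n+\tfrac12b_n)\wedge b_n\big].
\]
We claim that $\|e_n\|_p\le2^{-n}\tau$. This is true for $n=0$. If it is true
for $0,\dots,n$, then
\[
 \|a_n\|_q+\|b_n\|_q\le\sum_{m=0}^n\|b_m\|_q\le2C_1\tau ,
\]
and so, by Proposition \ref{prop:linear} and \eqref{eq:quad},
\[
 \|e_{n+1}\|_p\le\big(\tfrac14+2C_1^2C_2\tau\big)\|e_n\|_p
 \le\tfrac12\|e_n\|_p .
\]
This proves the claim. It follows that $\|b_n\|_{L^p_1}\le C(t)2^{-n}\tau$, so
$a_n$ converges in $L^p_1$ to some $a$ with $\|a\|_q\le2C_1\tau$. The curvature
is a continuous map $L^p_1\to L^p$, hence $\tpi F_{A_t+a}=\lim e_n=0$.
\end{proof}

\subsection{Regularity}

Because $p$ exceeds half the dimension, the usual regularity theorem applies
directly.

\begin{theorem}[Uhlenbeck \cite{Uh}; see {\cite[Theorem 9.4]{We}}]\label{th:reg}
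Let $B$ be an $L^p_1$ connection on a bundle with compact structure group over a
closed Riemannian $n$-manifold, where $n\ge3$ and $n/2<p<\infty$. Suppose that
$\int\langle F_B,d_B\varphi\rangle=0$ for all smooth one-forms $\varphi$. Then
there is a gauge transformation $u$ of class $L^p_2$ such that $u^*B$ is smooth.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be a smooth one-form. For a smooth connection $B$, Stokes'
theorem, the Bianchi identity and $d\tilde\Omega^t=0$ give
\[
 \int_M\langle d_B\varphi\wedge F_B\rangle\wedge\tilde\Omega^t=0 .
\]
Both $F_B$ and $d_B\varphi$ depend continuously in $L^2$ on $B\in L^p_1$, so the
identity holds for every $L^p_1$ connection. Take $B=A_t+a$ from Proposition
\ref{prop:solution}. Then $\tilde\Omega^t\wedge F_B=-*F_B$, and the identity
becomes $\int_M\langle F_B,d_B\varphi\rangle=0$. Theorem \ref{th:reg} gives a
smooth connection $u^*B$ on $E$. It is a $Spin(7)$-instanton, because the
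equation is gauge invariant.
\end{proof}

\begin{remark}\label{rem:unob}
The instanton has $H^2=0$. Indeed, let $f\in L^p$ take values in $\Lambda^2_7$,
and let $b$ be given by Proposition \ref{prop:linear}. By \eqref{eq:quad},
\[
 \|d^7_Bb-f\|_p\le\big(\tfrac14+C_1C_2\|a\|_q\big)\|f\|_p\le\tfrac12\|f\|_p .
\]
Summing a geometric series shows that $d^7_B:L^p_1\to L^p$ is onto. The same is
then true of $d^7_{u^*B}$, so its adjoint has no kernel.
\end{remark}

\begin{remark}
Taking $p$ close to $4$ gives $\|a\|_8=O(t^\nu)$ for any prescribed
$\nu<\frac13$. The argument of \cite{Ta} reaches $\nu=\frac13$ for its
correction term. That rate is not part of the theorem, and we do not pursue it.
\end{remark}

\section{Example}

The proofs in Sections 4--6 refer neither to complex structures nor to the
particular group $\Gamma$. They apply to any compact $Spin(7)$-orbifold with
isolated singularities $\R^8/\Gamma_j$ and any ALE pieces, as long as the
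resolution has torsion-free structures satisfying the estimates of Section 2.3.

This covers the example in \cite[Section 7]{Ta}, where $G=SU(2)$ and $Z$ has two
singular points of type $\C^4/\Z_4$ besides five of type $\R^8/\Gamma$. The
connections on $Z$ and on the five ALE spaces $X_{n_j}$ are trivial. Each of the
other two points is blown up and given a Hermitian--Einstein connection on a
bundle $\mathcal{O}(mD)\oplus\mathcal{O}(-mD)$, where $m\in\Z$ and $D$ is the
exceptional divisor. We refer to \cite{Ta} for the verification of the
hypotheses. Theorem \ref{main} and Remark \ref{rem:unob} then give unobstructed
$Spin(7)$-instantons on the resolution.

\end{document}
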